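\documentclass{amsart}
\usepackage{amssymb,amscd}
\usepackage[mathscr]{eucal}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[prop]{}

\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\J}{\mathscr J}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\Hr}{\mathrm H}
\newcommand{\Avc}{\A_{\vec{\mathrm c}}}
\newcommand{\Aqct}{\A_{\mathrm{qct}}}
\newcommand{\Dvc}{\D_{\vec{\mathrm c}}}
\newcommand{\Dqct}{\D_{\mathrm{qct}}}
\newcommand{\Dt}{\D_{\mathrm t}}
\newcommand{\Dcb}{\D_{\mathrm c}^{\mathrm b}}
\newcommand{\wD}{\widetilde{\D}_{\mathrm{qc}}}
\newcommand{\BG}{\boldsymbol{\varGamma}}
\newcommand{\BL}{\boldsymbol{\Lambda}}
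\newcommand{\bj}{\boldsymbol j}
\newcommand{\Rf}{\R f_*}
\newcommand{\Rg}{\R g_*}
\newcommand{\ft}{f_{\mathrm t}^{\times}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\iso}{\xrightarrow{\,\sim\,}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Duality on formal schemes via flasque complexes]
{Duality and Base Change on Formal Schemes via Flasque Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Alonso, Jerem\'{\i}as and
Lipman on noetherian formal schemes: global duality, torsion duality, and flat
base change for pseudo-proper maps. An argument of Brown and Gersten shows that
unbounded complexes of flasque sheaves compute cohomology, in any Krull
dimension. Derived direct image therefore has a right adjoint on the derived
category of \emph{all} sheaves of modules, and both duality theorems come from
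this one adjoint. Flat base change is proved directly, by testing against
coherent sheaves; the case of ordinary schemes is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main theorems.}

We begin with notation, mostly that of the paper \cite{DFS} of Alonso,
Jerem\'{\i}as and Lipman. For a ringed space $X$, the category of
$\cO_X$-modules is $\A(X)$ and its unbounded derived category is $\D(X)$. The
subscripts $\mathrm c$, $\vec{\mathrm c}$ and $\mathrm{qc}$ single out coherent
modules, their direct limits (over directed sets), and quasi-coherent modules.
Attached to $\D$, they are conditions on the homology sheaves $H^nE$, as are the
superscripts $+$ and $\mathrm b$. Hypercohomology is written $\Hr^n(X,E)$. For
complexes, $\Hom$ and $\otimes$ are taken in the derived category. A
\emph{$\Delta$-functor} is an exact functor of triangulated categories. Any right
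adjoint of a $\Delta$-functor is a $\Delta$-functor, in such a way that the counit
is a morphism of $\Delta$-functors \cite[(3.3.8)]{Li}; so only ordinary adjoints
need to be constructed.

Let $\X$ be a noetherian formal scheme with ideal of definition $\J$, and let
$X_n$ be the scheme $(\X,\cO_\X/\J^n)$. For $M\in\A(\X)$ put
$\varGamma'M:=\varinjlim\sHom(\cO_\X/\J^n,M)$. The module $M$ is \emph{torsion}
if $\varGamma'M=M$. The subscripts $\mathrm t$ and $\mathrm{qct}$ stand for
torsion and quasi-coherent torsion. Set
\[
\BG:=\R\varGamma',\qquad \BL:=\R\sHom(\BG\cO_\X,-),\qquad
\wD(\X):=\{E\in\D(\X)\mid \BG E\in\Dqct(\X)\}.
\]
Given a map $f\colon\X\to\Y$ of noetherian formal schemes, we choose ideals of
definition so that $f$ induces maps $f_n\colon X_n\to Y_n$. If these are proper,
$f$ is called \emph{pseudo-proper}.

\begin{parag}
The \textbf{first theorem} is global duality \cite[Theorems 1 and 4.1]{DFS}.

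\begin{main}\label{T1}
Let $f\colon\X\to\Y$ be a map from a noetherian formal scheme to a quasi-compact
one, and $\bj\colon\D(\Avc(\X))\to\D(\X)$ the natural functor. Then $\Rf\bj$ has
a bounded-below right adjoint $f^\times$. The counit $\tau$ induces isomorphisms
\[
\R\Hom_{\Avc(\X)}(G,f^\times F)\iso\R\Hom_{\A(\Y)}(\Rf\bj G,F)
\qquad\bigl(G\in\D(\Avc(\X)),\ F\in\D(\Y)\bigr).
\]
\end{main}

The proof in \cite{DFS} adapts a construction of Deligne. A shorter one,
indicated there, uses Brown representability for derived categories of
Grothendieck categories \cite{Fr,AJS}. Both depend on a bound for $\Rf$ on
$\Dvc(\X)$, and thus on the cohomology of coherent sheaves.

We show instead that $\Rf\colon\D(\X)\to\D(\Y)$ itself has a right adjoint, for a
purely topological reason (\S\ref{S:flasque}). It remains to compose that adjoint
with a right adjoint of $\bj$ (\S\ref{S:global}). Coherent cohomology enters only
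afterwards, to show that $f^\times$ is bounded below. The topological argument is
due to Brown and Gersten \cite{BG}, and the use of Brown representability in
duality theory to Neeman \cite{N1}. In a related vein, Sancho de Salas and Torres
Sancho \cite{ST} derive duality for schemes from duality on finite ringed spaces.
\end{parag}

\begin{parag}
The \textbf{second theorem} is torsion duality \cite[Theorems 2 and 6.1]{DFS}.

\begin{main}\label{T2}
Let $f\colon\X\to\Y$ be any map of noetherian formal schemes.

\textup{(a)} One has $\Rf\Dqct(\X)\subset\Dqct(\Y)$, and
$\Rf\colon\Dqct(\X)\to\D(\Y)$ has a bounded-below right adjoint $\ft$.

\textup{(b)} One has $\Rf\BG\,\wD(\X)\subset\Dqct(\Y)\subset\wD(\Y)$, and
$\Rf\BG\colon\wD(\X)\to\D(\Y)$ has the bounded-below right adjoint
$f^\#:=\BL\ft$.
\end{main}

For unbounded complexes, \cite{DFS} assumes $f$ separated or $\X$
finite-dimensional, and uses an equivalence $\D(\Aqct)\cong\Dqct$ together with a
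pasting argument. These can now be avoided by using the compact generation of
$\Dqct(\X)$ by perfect complexes; see \cite[Proposition 6.14]{AJPV1}, and
\cite{AJPV2}, where a generator is built by Thomason--Neeman localization. Our
proof (\S\ref{S:torsion}) needs neither the equivalence nor the construction of
perfect generators: we compose the adjoint of \S\ref{S:flasque} with a right
adjoint of the inclusion $\Dqct(\X)\subset\D(\X)$.
\end{parag}

\begin{parag}
The \textbf{third theorem} is flat base change \cite[Theorems 3 and 7.4]{DFS}. For
pseudo-proper $f$ write $f^!:=\ft$, with counit $\tau\colon\Rf f^!\to\mathbf 1$.

\begin{main}\label{T3}
Consider a fiber square of formal schemes
\[
\begin{CD}
\V@>v>>\X\\ @VgVV @VVfV\\ \U@>>u>\Y
\end{CD}
\]
with $\X$, $\Y$, $\U$ noetherian, $f$ pseudo-proper and $u$ flat. Then $\V$ is
noetherian, $g$ is pseudo-proper, $v$ is flat, and the canonical map
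$\theta\colon u^*\Rf\to\Rg v^*$ is an isomorphism on $\Dqct^+(\X)$. For every
$F\in\wD^+(\Y)$, the map adjoint to
\[
\Rg\BG v^*f^!F\to\Rg v^*f^!F\xrightarrow{\theta^{-1}}u^*\Rf f^!F
\xrightarrow{u^*\tau}u^*F
\]
is an isomorphism
\[
\beta_F\colon\BG v^*f^!F\iso g^!u^*F\cong g^!\BG u^*F.
\]
If $u$ is adic, this is an isomorphism $v^*f^!F\iso g^!u^*F$.
\end{main}

The map in \cite[Definition 7.3]{DFS} is adjoint to the lift of the above
composite to $\BG u^*F$, so it is $\beta_F$. The only earlier proof known to us is
the one in that paper. It assumes the theorem for ordinary schemes, and reduces to
that case through homotopy colimits, separate treatments of closed immersions and
completions, and transitivity for horizontal and vertical composition of squares.

The proof in \S\ref{S:bc} uses none of these. After localization on the base, it
comes down to one commutative square of Hom modules. The use of the projection
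formula and of test objects is modeled on the arguments for ordinary schemes in
\cite[Chapter 4]{Li} and \cite{N1,N2}. What makes a direct proof possible for
non-adic $u$ is that $\theta$ is invertible before $\BG$ is applied.
\end{parag}

\begin{parag}\label{tools}
No result of \cite{DFS} is assumed. We use the formalism of derived functors on
ringed spaces \cite{Sp,Li}, including K-injective resolutions with injective
terms, and the fact that on a noetherian space sections and cohomology of sheaves
commute with direct limits. For noetherian schemes we use the textbook facts on
quasi-coherent sheaves: they are unions of coherent subsheaves, they have no
higher cohomology on affines, their cohomology commutes with flat base change, and
proper direct images preserve coherence. We also quote the following.

\begin{enumerate}
\item[(A)] \emph{Brown representability} \cite[Theorem 4.1]{N1}. A
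$\Delta$-functor on a compactly generated triangulated category has a right
adjoint if it preserves direct sums.

\item[(B)] \cite[\S\S10.8, 10.10]{EGA1}. If $\X=\Spf A$ with $A$ noetherian adic,
then $\cO_\X$ is flat over $A$, and $N\mapsto\widetilde N:=N\otimes_A\cO_\X$ is an
equivalence from finite $A$-modules to coherent sheaves, with quasi-inverse
$\Gamma(\X,-)$.

\item[(C)] \emph{Formal functions} \cite[(4.1.7)]{EGA3}. Let $Z$ be a proper scheme
over a noetherian adic ring, $\kappa\colon\widehat Z\to Z$ its adic completion, and
$N$ a coherent sheaf on $Z$. Then $\Hr^i(Z,N)\iso\Hr^i(\widehat Z,\kappa^*N)$ for
all $i$.

\item[(D)] \cite[II, Lemme 9]{SGA2}. For elements $a_1,\dots,a_r$ of a noetherian
ring and $i>0$, the inverse system of Koszul homology modules
$H_i(a_1^n,\dots,a_r^n)$ is pro-zero.
\end{enumerate}
\end{parag}

\section{Unbounded flasque complexes.}\label{S:flasque}

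In this section we construct a right adjoint for $\Rf$ with no condition on
homology sheaves. In finite dimension the next lemma follows from Grothendieck's
vanishing theorem. The proof below, which is the argument of \cite{BG} written for
complexes, needs only that each local ring has finite dimension.

\begin{lem}\label{BG}
If $E$ is an exact complex of flasque abelian sheaves on a noetherian scheme $X$,
then $E(U)$ is exact for every open $U\subset X$.
\end{lem}

\begin{proof}
Put $h^n(U):=H^n(E(U))$. As $E$ is exact, every class in $h^n(U)$ vanishes
locally. As its terms are flasque, there are natural exact sequences
\[
h^{n-1}(V\cap W)\xrightarrow{\ \partial\ }h^n(V\cup W)\to h^n(V)\oplus h^n(W).
\]
For any class $\alpha\in h^n(U)$, the family of open subsets of $U$ on which
$\alpha$ vanishes has a maximal member $V$. Call a point \emph{bad} if it lies in
$U\setminus V$ for some such $n,U,\alpha,V$. We must show that no point is bad.

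Otherwise, choose a bad point $x$ with $\dim\cO_{X,x}$ minimal, and corresponding
$n,U,\alpha,V$. Take an open $W$ with $x\in W\subset U$ and $\alpha|_W=0$. Then
$\alpha|_{V\cup W}=\partial\gamma$ for some $\gamma\in h^{n-1}(V\cap W)$. Let $V'$
be a maximal open subset of $V\cap W$ on which $\gamma$ vanishes. The points of the
locally closed set $S:=(V\cap W)\setminus V'$ are bad and different from $x$, so by
minimality none of them specializes to $x$. Applying this to the finitely many
generic points of $S$, we get $x\notin\overline S$.

Thus $W':=W\setminus\overline S$ contains $x$, and $V\cap W'\subset V'$. So
$\alpha|_{V\cup W'}=\partial(\gamma|_{V\cap W'})=0$, contradicting the maximality
of $V$.
\end{proof}

\begin{prop}\label{all}
Let $\X$ be a noetherian formal scheme and $f\colon\X\to Y$ any map of ringed
spaces.

\textup{(a)} If $E$ is a complex of flasque $\cO_\X$-modules, then
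$f_*E\iso\Rf E$, and $E(U)\iso\R\Gamma(U,E)$ for all open $U\subset\X$.

\textup{(b)} The functor $\Rf\colon\D(\X)\to\D(Y)$ has a right adjoint
$f^\natural$.
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{BG}, on $X_1$, to the cone of a K-injective resolution
$E\to I$ with injective, hence flasque, terms.

(b) Direct sums of sheaves on $\X$ are formed sectionwise. So they preserve
flasqueness, and commute with $\Gamma(U,-)$ and $f_*$. By (a), $\R\Gamma(U,-)$ and
$\Rf$ preserve direct sums. If $\cO_{U!}$ is the extension by zero of $\cO_U$, then
$\Hom(\cO_{U!},E[n])=\Hr^n(U,E)$. Hence the sheaves $\cO_{U!}$ are compact and
generate $\D(\X)$, and \ref{tools}(A) applies.
\end{proof}

\section{Global duality.}\label{S:global}

From now on $\X$ is a noetherian formal scheme. The existence of $f^\times$ needs
one more lemma. The rest of the section gives boundedness, by standard arguments
which will serve again for torsion sheaves.

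\begin{lem}\label{vc}
Each object of $\Avc(\X)$ is a directed union of coherent submodules. The
subcategory $\Avc(\X)\subset\A(\X)$ is closed under kernels, cokernels and direct
sums, and the inclusion has a right adjoint $Q$.
\end{lem}

\begin{proof}
Let $M=\varinjlim M_\alpha$ with $M_\alpha$ coherent. Coherent submodules of
$M_\alpha$ satisfy the ascending chain condition, by \ref{tools}(B), so the kernels
of the maps $M_\alpha\to M_{\alpha'}$ stabilize. Hence the image of $M_\alpha$ in
$M$ is coherent, which proves the first assertion.

Let $\varphi\colon\bigcup M_\alpha\to\bigcup N_\beta$ be a map of such directed
unions. Each $M_\alpha$ maps into some $N_\beta$, so $\varphi$ is a direct limit of
maps of coherent sheaves. Its kernel and cokernel therefore lie in $\Avc(\X)$.
Closure under sums is clear. Thus $\Avc(\X)$ is a cocomplete abelian category,
generated by a set of coherent sheaves, and the inclusion preserves colimits. The
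Special Adjoint Functor Theorem provides $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, apart from boundedness]
Having an exact left adjoint, $Q$ preserves K-injective complexes. So for a
K-injective $\A(\X)$-complex $I$ and an $\Avc(\X)$-complex $G$, the equality
$\Hom^\bullet(G,QI)=\Hom^\bullet(\bj G,I)$ shows that $\R Q$ is right adjoint to
$\bj$. Then $f^\times:=\R Q\circ f^\natural$ is right adjoint to $\Rf\bj$. The map
of $\R\Hom$'s is an isomorphism because on $H^n$ it is the adjunction bijection for
$G[-n]$ and $F$.
\end{proof}

\begin{lem}\label{affine}
Let $\X=\Spf A$.

\textup{(a)} The exact functor $N\mapsto\widetilde N$ is an equivalence from
$A$-modules to $\Avc(\X)$, with quasi-inverse $\Gamma(\X,-)$. One has
$\Hr^i(\X,\widetilde N)=0$ for $i>0$, and $\Avc(\X)$ is closed under extensions in
$\A(\X)$.

\textup{(b)} For $E\in\Dvc(\X)$ one has $\Hr^n(\X,E)\iso\Gamma(\X,H^nE)$.
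Consequently the adjoint functors $N\mapsto\widetilde N$ and $\R\Gamma(\X,-)$ are
quasi-inverse equivalences between $\D(A)$ and $\Dvc(\X)$.
\end{lem}

\begin{proof}
(a) For finite modules, the equivalence is \ref{tools}(B) and the vanishing is
\ref{tools}(C) with $Z=\Spec A$. Pass to direct limits. If $M$ is an extension of
two objects of $\Avc(\X)$, the sequence of global sections is exact, so
$\Gamma(\X,M)^\sim\iso M$ by the five lemma.

(b) (Cf.\ \cite{Sp,BN}.) Let $E_m$ be the truncation of $E$ in degrees $\ge-m$. For
an affine open $W$ and $m\ge-n$, (a) and the hypercohomology spectral sequence give
$\Hr^n(W,E_m)=\Gamma(W,H^nE)$. Let $L$ be the homotopy limit of the $E_m$. As
$\R\Gamma(W,-)$ preserves homotopy limits and these towers are eventually constant,
$\Hr^n(W,L)=\Gamma(W,H^nE)$. Sheafifying, we see that a map $E\to L$ lifting the
maps $E\to E_m$ is an isomorphism. This proves the first assertion. With (a), it
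shows that the unit and counit induce isomorphisms on homology.
\end{proof}

\begin{parag}\label{MV}
We shall use \emph{Mayer--Vietoris induction}. Suppose that a property of open
subsets of $\X$ holds for affine ones, and holds for $W_1\cup W_2$ whenever it
holds for $W_1$, $W_2$ and $W_{12}:=W_1\cap W_2$. Then it holds for $\X$. (Induct
on the size of an affine cover: first for open subsets of an affine, where
intersections of affines are affine, and then in general.) The inductive step will
always come from the triangle
\[
E\to\R j_{1*}j_1^*E\oplus\R j_{2*}j_2^*E\to\R j_{12*}j_{12}^*E\to E[1],
\]
in which the $j$'s are the inclusions into $W_1\cup W_2$.
\end{parag}

\begin{lem}\label{bound}
For $f$ as in Theorem \ref{T1} there is an integer $d$ such that if
$E\in\Dvc(\X)$ has homology in degrees $\le m$, then $\Rf E$ has homology in
degrees $\le m+d$. If $\X$ and $\Y$ are affine, then $H^n\Rf E=f_*H^nE$ for all
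$E\in\Dvc(\X)$.
\end{lem}

\begin{proof}
In the affine case, apply Lemma \ref{affine}(b) to the inverse images of the
principal open subsets of $\Y$. In general, quasi-compactness lets us assume $\Y$
affine, and we conclude by \ref{MV}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $F$ have homology in degrees $>m+d$, and let $G$ be the truncation of
$f^\times F$ in degrees $\le m$. Then $\Hom(G,f^\times F)=\Hom(\Rf\bj G,F)=0$. So
the natural map $G\to f^\times F$ vanishes, and $H^nf^\times F=0$ for $n\le m$.
\end{proof}

\section{Torsion duality.}\label{S:torsion}

The first three lemmas are basic facts on torsion sheaves, found also in
\cite[\S3]{AJL} and \cite[\S5]{DFS}. Theorem \ref{T2} then follows from
Propositions \ref{all} and \ref{coherator}. Note that the coherent torsion sheaves
on $\X$ are just the coherent sheaves on the schemes $X_n$.

\begin{lem}\label{qct}
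The objects of $\Aqct(\X)$ are the torsion objects of $\Avc(\X)$, that is, the
directed unions of coherent torsion sheaves. This category is closed under kernels,
cokernels, extensions and direct limits in $\A(\X)$. In particular $\Dqct(\X)$ is
triangulated.
\end{lem}

\begin{proof}
By Lemmas \ref{vc} and \ref{affine}(a), a module is quasi-coherent if and only if
it is locally in $\Avc$. If $M\in\Aqct(\X)$, then $\sHom(\cO_\X/\J^n,M)$ is locally
the kernel of a map $M\to M^r$. So it is a quasi-coherent sheaf on $X_n$, hence a
union of coherent subsheaves; and therefore so is $M$. The closure properties hold
for torsion sheaves, $\J$ being of finite type, and they hold for $\Avc$ on each
affine open subset.
\end{proof}

\begin{lem}\label{push}
For any map $f\colon\X\to\Y$ of noetherian formal schemes,
$\Rf\Dqct(\X)\subset\Dqct(\Y)$.
\end{lem}

\begin{proof}
We may assume $\Y$ affine and, by \ref{MV}, $\X$ affine. Then $H^n\Rf E=f_*H^nE$ by
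Lemma \ref{bound}. Now $f_*$ commutes with direct limits and takes coherent sheaves
on $X_m$ to quasi-coherent sheaves on $Y_m$. Apply Lemma \ref{qct}.
\end{proof}

\begin{lem}\label{gamma}
\textup{(a)} For $E\in\D(\X)$ and $G\in\Dt(\X)$, one has $\BG E\in\Dt(\X)$,
$\BG G\iso G$, and $\Hom(G,\BG E)\iso\Hom(G,E)$.

\textup{(b)} The functor $\BG$ is bounded, and takes $\Dvc(\X)$ into $\Dqct(\X)$.

\textup{(c)} One has $\BG\cO_\X\otimes E\cong\BG E$, so $\BL$ is right adjoint to
$\BG$. The natural map $E\to\BL E$ induces $\BG E\iso\BG\BL E$.

\textup{(d)} If $v\colon\V\to\X$ is a flat map of noetherian formal schemes, then
$\BG v^*\BG E\iso\BG v^*E$.
\end{lem}

\begin{proof}
The functor $\BG$ commutes with restriction to open subsets. On an affine open
$\Spf A$, let $a_1,\dots,a_r$ generate an ideal of definition, and put
$K_\infty:=\bigotimes_i(A\to A[1/a_i])^\sim$, a flat complex in degrees $0$ to $r$.
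It is the direct limit of the duals of the Koszul complexes on
$a_1^n,\dots,a_r^n$. So for an injective sheaf $I$,
\[
H^i(K_\infty\otimes I)=\varinjlim_n\sHom\bigl(H_i(a_1^n,\dots,a_r^n)^\sim,I\bigr),
\]
which is $\varGamma'I$ for $i=0$ and vanishes for $i>0$ by \ref{tools}(D). Since
$K_\infty$ is bounded, it follows that $\BG E\to E$ is locally isomorphic to
$K_\infty\otimes E\to E$. Moreover,
\begin{equation}\tag{$*$}
K_\infty\otimes G\iso G\quad\text{if the $a_i$ act locally nilpotently on the
homology of $G$,}
\end{equation}
because then each $G[1/a_i]$ is exact.

(a) By construction $\BG E$ is a complex of torsion sheaves. By $(*)$,
$\BG G\iso G$, so we may take $G$ to be such a complex too. By $(*)$ again, the
cone $C$ of $\BG E\to E$ satisfies $\BG C=0$. Take $C$ to be K-injective. Any map
$G[n]\to C$ is then a chain map, and it factors through the exact complex
$\varGamma'C$. So $\Hom(G[n],C)=0$ for all $n$.

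(b) Boundedness is clear. If $E\in\Dvc(\X)$, then on $\Spf A$ the complex
$K_\infty\otimes E$ lies in $\Dvc$, by Lemma \ref{affine}(b). Apply (a) and Lemma
\ref{qct}.

(c) By (a), the map $\BG\cO_\X\otimes E\to E$ lifts uniquely to $\BG E$, and the
local description shows that the lift is an isomorphism. For $G\in\Dt(\X)$, the map
$\Hom(G,E)\to\Hom(G,\BL E)=\Hom(\BG G,E)$ is bijective. So $\BG E\iso\BG\BL E$ by
(a).

(d) Locally this map is $v^*K_\infty\otimes\BG v^*E\to\BG v^*E$. The $a_i$ are
topologically nilpotent on $\V$, so it is an isomorphism for the same reason as
$(*)$.
\end{proof}

The induction in the next proof is the one used for schemes in \cite{St}.

\begin{prop}\label{coherator}
The inclusion $\Dqct(\X)\subset\D(\X)$ has a right adjoint $Q^{\mathrm t}$.
\end{prop}

\begin{proof}
Call $E\in\D(\X)$ \emph{good} if there is a map $E'\to E$, with $E'\in\Dqct(\X)$,
inducing $\Hom(G,E')\iso\Hom(G,E)$ for all $G\in\Dqct(\X)$. We must show that every
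$E$ is good. If $\X$ is affine, take $E':=\BG\bigl(\R\Gamma(\X,E)^\sim\bigr)$ and
use Lemmas \ref{affine}(b) and \ref{gamma}(a), (b).

Good objects form a triangulated subcategory: lift a map $E_1\to E_2$ to
$E_1'\to E_2'$, complete to a map of triangles, and apply the five lemma. If $j$ is
an open immersion, then $\R j_*$ preserves goodness, since both it and its left
adjoint $j^*$ preserve $\Dqct$. Now apply \ref{MV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The inclusions come from Lemmas \ref{push} and \ref{gamma}(a). The functor
$\ft:=Q^{\mathrm t}f^\natural$ is the adjoint required in (a). It is bounded below
by the same argument as $f^\times$, since $\Dqct(\X)\subset\Dvc(\X)$.

By Lemma \ref{gamma}, $\BG f^\#F\cong\ft F$, so $f^\#F\in\wD(\X)$. For
$G\in\wD(\X)$,
\[
\Hom(G,f^\#F)\cong\Hom(\BG G,\ft F)\cong\Hom(\Rf\BG G,F).
\]
Finally, $\BL$ is bounded below because $\BG\cO_\X$ is a bounded complex.
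\end{proof}

By Lemmas \ref{push} and \ref{gamma}(a), we also have $\ft\BG\iso\ft$.

\section{Flat base change.}\label{S:bc}

We now prove Theorem \ref{T3}, keeping its notation. Its preliminary assertions are
settled in \ref{square} and Lemma \ref{theta}. Lemma \ref{test} then supplies test
objects, which we use first to localize on the base and then to treat an affine
base.

\begin{parag}\label{square}
The ideals of definition of $\X$ and $\U$ together generate one for $\V$. It is of
finite type and defines the scheme $X_1\times_{Y_1}U_1$, which is proper over
$U_1$. So $\V$ is noetherian \cite[(10.6.4), (10.7.3)]{EGA1} and $g$ is
pseudo-proper.

For flatness we argue as in \cite[7.1]{DFS}. Locally $\Y$, $\U$, $\X$, $\V$ are the
formal spectra of rings $A$, $B$, $C$ and $D=C\mathbin{\widehat\otimes}_AB$. Each
maximal ideal $\mathfrak m$ of $B$ is open, and $\cO_{\U,\mathfrak m}$ is flat over
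$A$ and faithfully flat over $B_{\mathfrak m}$. So $B$ is flat over $A$. If $J$ is
an ideal of definition of $C$, then $C/J^n$ is of finite type over $A$. Hence
$(C/J^n)\otimes_AB$ is noetherian, and its completion $D/J^nD$ is flat over
$C/J^n$. Since $JD$ lies in the Jacobson radical of $D$, the local criterion of
flatness \cite[III, \S5]{Bou} shows that $D$ is flat over $C$. This holds for all
small affine open subsets, so $v$ is flat.
\end{parag}

\begin{parag}\label{hom}
If $M\in\Dcb(\X)$ and $E\in\Dqct^+(\X)$, then
\[
\R\sHom(M,E)\in\Dqct^+(\X),\qquad v^*\R\sHom(M,E)\iso\R\sHom(v^*M,v^*E).
\]
Indeed, we may assume that $M$ is a sheaf and, locally, resolve it by finite free
modules. Since $E$ is bounded below, each homology sheaf involves only finitely
many terms of the resolution, which reduces us to $M=\cO_\X$.

Also, if $M$ is a coherent torsion sheaf on $\X$, then $\Rf M\in\Dcb(\Y)$, because
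the maps $f_n$ are proper.
\end{parag}

\begin{lem}\label{theta}
Let $E\in\Dqct^+(\X)$.

\textup{(a)} If $\Y=\Spf A$ and $\U=\Spf B$, then for $M\in\Dcb(\X)$ the functor
$v^*$ induces an isomorphism $B\otimes_A\Hom(M,E)\iso\Hom(v^*M,v^*E)$.

\textup{(b)} In general, $\theta_E\colon u^*\Rf E\to\Rg v^*E$ is an isomorphism.
\end{lem}

\begin{proof}
(a) Replacing $E$ by $\R\sHom(M,E)$ and using \ref{hom}, we need only show that
$B\otimes_A\Hr^i(\X,E)\iso\Hr^i(\V,v^*E)$ for all $i$. By truncation we may assume
that $E$ is a sheaf, and by direct limits that it is a coherent sheaf on some
$X_n$. Let $N$ be its pullback to the proper $B$-scheme $Z:=X_n\otimes_AB$. The
completion $\widehat Z$ is the closed formal subscheme $X_n\times_\Y\U$ of $\V$,
and $v^*E$ is the completion of $N$. Flatness of $B$ and \ref{tools}(C) give
\[
B\otimes_A\Hr^i(X_n,E)\iso\Hr^i(Z,N)\iso\Hr^i(\V,v^*E).
\]

(b) Let $\U'=\Spf B\subset\U$ and $\Y'=\Spf A\subset\Y$ be open, with
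$u(\U')\subset\Y'$. Apply (a) to the restriction of $f$ over $\Y'$, and also to the
identity map of $\Y'$. It identifies $\Hr^i(\U',\theta_E)$ with the identity map of
$B\otimes_A\Hr^i(f^{-1}\Y',E)$. Such $\U'$ form a basis of $\U$.
\end{proof}

\begin{lem}\label{test}
Let $w\colon\X'\to\X$ be an affine map, or an open immersion, of noetherian formal
schemes. Let $K$ be the Koszul complex, in degrees $\le0$, on a finite sequence
$\mathbf b$ of global sections of an ideal of definition of $\X'$. \textup(If
$\mathbf b$ is empty, $K=\cO_{\X'}$.\textup) A map $\beta$ in $\Dqct^+(\X')$ is an
isomorphism if $\Hom(K\otimes w^*M[i],\beta)$ is bijective for all coherent torsion
sheaves $M$ on $\X$ and all $i\in\mathbb Z$.
\end{lem}

\begin{proof}
The cone $C$ of $\beta$ receives no nonzero map from any $K\otimes w^*M[i]$.
Suppose that $C\ne0$, and let $H^mC$ be its lowest nonzero homology sheaf. The
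subsheaf $N\subset H^mC$ annihilated by $\mathbf b$ lies in $\Aqct(\X')$, and is
nonzero because $H^mC$ is torsion. Then $w_*N\ne0$: this is clear for an open
immersion, and follows from Lemma \ref{affine}(a) for an affine map. By Lemmas
\ref{push} and \ref{qct}, $w_*N$ contains a nonzero coherent torsion sheaf $M$. The
adjoint map $w^*M\to N$ gives a nonzero element of
\[
\Hom(w^*M/\mathbf b\,w^*M,\,H^mC)=\Hom(K\otimes w^*M[-m],\,C),
\]
a contradiction.
\end{proof}

\begin{parag}\label{dualizing}
Let $E\in\wD^+(\X)$, $F\in\D^+(\Y)$, and let $t\colon\Rf E\to F$ be a map. For any
$G\in\D(\X)$ define
\[
t_G\colon\Hom(G,E)\to\Hom(\Rf G,F),\qquad\varphi\mapsto t\circ\Rf\varphi.
\]
Let $\beta(t)\colon\BG E\to f^!F$ be adjoint to $\Rf\BG E\to\Rf E\to F$. It is a
map in $\Dqct^+(\X)$. For $G\in\Dqct(\X)$, adjunction and Lemma \ref{gamma}(a)
identify $t_G$ with $\Hom(G,\beta(t))$. So $\beta(t)$ is an isomorphism if and only
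if $t_G$ is bijective for all $G\in\Dqct(\X)$. In that case we call $t$
\emph{dualizing}.
\end{parag}

\begin{prop}\label{open}
If $F\in\wD^+(\Y)$, then the restriction of $\tau\colon\Rf f^!F\to F$ to any open
$\Y'\subset\Y$ is dualizing for the map $\X':=f^{-1}\Y'\to\Y'$.
\end{prop}

\begin{proof}
By Lemmas \ref{push} and \ref{gamma}(a) we may replace $F$ by $\BG F$, and so
assume $F\in\Dqct^+(\Y)$. Put $E:=f^!F$, and fix $G=M[i]$ with $M$ a coherent
torsion sheaf on $\X$. For $T\in\D(\Y)$, the map $\tau_{\bL f^*T\otimes G}$ and the
projection map $p\colon T\otimes\Rf G\to\Rf(\bL f^*T\otimes G)$ give a composite
\[
d_T\colon\Hom(\bL f^*T\otimes G,E)\to\Hom(\Rf(\bL f^*T\otimes G),F)
\to\Hom(T\otimes\Rf G,F).
\]
It is natural in $T$. By Yoneda's lemma it is $\Hom(T,\delta)$ for a map
\[
\delta\colon\Rf\R\sHom(G,E)\to\R\sHom(\Rf G,F),
\]
which lies in $\Dqct^+(\Y)$ by \ref{hom} and Lemma \ref{push}.

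Suppose that $T$ is a shift of a coherent sheaf. Locally on $\Y$ it has a
resolution $P$ by finite free modules, so $\bL f^*T\otimes G\in\Dqct(\X)$. If $I$ is
a flasque resolution of $G$, the complex $f^*P\otimes I$ has flasque terms. So by
Proposition \ref{all}(a), $p$ is locally the isomorphism of complexes
$P\otimes f_*I\iso f_*(f^*P\otimes I)$. Thus $d_T$ is bijective for such $T$. By
Lemma \ref{test}, applied to the identity of $\Y$, the map $\delta$ is an
isomorphism. Hence $d_T$ is bijective for \emph{every} $T\in\D(\Y)$.

Now take for $T$ the extension by zero of $\cO_{\Y'}$. Then $\bL f^*T$ is the
extension by zero of $\cO_{\X'}$, and $p|_{\Y'}$ is the identity. So restriction to
$\X'$ and $\Y'$ identifies $d_T$ with $(\tau|_{\Y'})_{G|_{\X'}}$, which is therefore
bijective for all $M$ and $i$. Lemma \ref{test}, applied to $\X'\subset\X$, shows
that $\beta(\tau|_{\Y'})$ is an isomorphism.
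\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $f^!\BG\cong f^!$ and $g^!\BG\cong g^!$, Lemma \ref{gamma}(d) allows us to
replace $F$ by $\BG F$. So assume $F\in\Dqct^+(\Y)$, and put $E:=f^!F$. Then $v^*E$
and $u^*F$ lie in $\Dvc^+\subset\wD^+$, and $\beta_F=\beta(t)$ for
\[
t:=u^*\tau\circ\theta_E^{-1}\colon\Rg v^*E\to u^*F.
\]

Let $\U'\subset\U$ and $\Y'\subset\Y$ be affine open subsets with
$u(\U')\subset\Y'$. By Proposition \ref{open} for $g$, the map $\beta(t)$ is an
isomorphism over $\U'$ if $t|_{\U'}$ is dualizing. Now $t|_{\U'}$ is obtained by
the same formula from $\tau|_{\Y'}$, which is dualizing by Proposition \ref{open}
for $f$. We may therefore assume $\Y=\Spf A$ and $\U=\Spf B$. Then $v$ is affine.

Let $G=M[i]$ with $M$ a coherent torsion sheaf on $\X$, and consider the square of
$B$-linear maps
\[
\begin{CD}
B\otimes_A\Hom(G,E)@>{1\otimes\tau_G}>>B\otimes_A\Hom(\Rf G,F)\\
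@V{v^*}VV @VV{u^*(-)\,\circ\,\theta_G^{-1}}V\\
\Hom(v^*G,v^*E)@>>{t_{v^*G}}>\Hom(\Rg v^*G,u^*F).
\end{CD}
\]
It commutes, since naturality of $\theta$ gives, for $\varphi\colon G\to E$,
\[
u^*\tau\circ\theta_E^{-1}\circ\Rg v^*\varphi
=u^*(\tau\circ\Rf\varphi)\circ\theta_G^{-1}.
\]
The top arrow is bijective by duality. The left arrow is bijective by Lemma
\ref{theta}(a). So is the right one, by the same lemma for the identity of $\Y$,
because $\Rf G\in\Dcb(\Y)$. Hence $t_{v^*M[i]}$ is bijective for all $i$.

Let $K$ be the Koszul complex over $\cO_\V$ on generators $\mathbf b$ of an ideal
of definition of $B$. As $K\otimes v^*M$ is obtained from $v^*M$ by forming
successive cones, the five lemma shows that $t_{K\otimes v^*M[i]}$ is bijective for
all $i$. The homology of $K\otimes v^*M$ is coherent and is annihilated by
$\mathbf b$ and by a power of $\J$, so $K\otimes v^*M\in\Dqct(\V)$. By
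\ref{dualizing} and Lemma \ref{test}, $\beta(t)$ is an isomorphism.

If $u$ is adic then so is $v$. In that case $v^*E\in\Dt(\V)$, and
$\BG v^*E\iso v^*E$.
\end{proof}

\section{Consequences of flat base change.}

We finish by deducing Theorems 5 and 4 of \cite{DFS}, except for one supplementary
clause of the latter, on complexes with coherent homology. That clause rests on
separate results, namely Greenlees--May duality and preservation of coherence by
$f^\#$ (see \cite{Cor}), and is not treated here. Keep the notation of Theorem
\ref{T3}, and let $F\in\wD^+(\Y)$.

\begin{cor}[Sheafified duality]
The natural maps are isomorphisms
\begin{align*}
\Rf\R\sHom(G,f^!F)&\iso\R\sHom(\Rf G,F)&&\bigl(G\in\Dqct(\X)\bigr),\\
\Rf\R\sHom(G,f^\#F)&\iso\R\sHom(\Rf\BG G,F)&&\bigl(G\in\wD(\X)\bigr).
\end{align*}
\end{cor}

\begin{proof}
For open $\Y'\subset\Y$, the functor $\Hr^n(\Y',-)$ turns the first map into
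$(\tau|_{\Y'})_{G[-n]|_{\X'}}$, which is bijective by Proposition \ref{open}. The
second map is the first one for $\BG G$, since
$\R\sHom(G,\BL f^!F)\cong\R\sHom(\BG G,f^!F)$ by Lemma \ref{gamma}(c).
\end{proof}

\begin{cor}
Let $\beta^\#\colon v^*f^\#F\to\BL g^!u^*F=g^\#u^*F$ be adjoint to the isomorphism
\[
\BG v^*f^\#F\cong\BG v^*\BG f^\#F\cong\BG v^*f^!F\xrightarrow{\ \beta_F\ }g^!u^*F.
\]
Then $\BL(\beta^\#)$ is an isomorphism, and so is $\beta^\#$ if $u$ is an open
immersion.
\end{cor}

\begin{proof}
Adjunction and Lemma \ref{gamma}(a) give $\BL\BG\iso\BL$ and $\BL\iso\BL\BL$. So,
with $E:=v^*f^\#F$, the map $\beta^\#$ is isomorphic to the natural map
$E\to\BL E$. This is inverted by $\BG$, by Lemma \ref{gamma}(c), and hence by
$\BL\cong\BL\BG$. If $u$ is an open immersion, then $E\cong\BL v^*f^!F$, and so
$E\iso\BL E$.
\end{proof}

\end{document}
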